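\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\der}{\,\mathrm d}
\newcommand{\initial}{\mathscr I}
\newcommand{\final}{\mathscr F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{Coherent quantum tomography from flavour probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global uniqueness in neutrino oscillation tomography from energy-resolved flavour probabilities. For three fully mixed flavours with incommensurable mass gaps, one initial flavour sent along one line determines an arbitrary integrable Hermitian potential up to its natural gauge, provided that the potential is known near the detector. With $N\geq3$ flavours, $\lfloor N/2\rfloor$ initial states suffice. For the electron density of the Earth the mass gaps need only be unequal, and the ratio of two flavour counts at one detector suffices even if the flux and the positions of the sources are unknown. For a known source we prove Lipschitz stability. There is no smallness, smoothness or genericity assumption on the medium. Uniqueness fails for two flavours.
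\end{abstract}

\maketitle

\section{Introduction}

The flavour of a neutrino oscillates in a way that depends on the matter along its path. A detector counts flavours, so it sees the moduli of a few entries of the time evolution operator and none of their phases. Do these counts determine the matter?

Ilmavirta~\cite{I} formulated this question as an inverse problem. He proved uniqueness for $C^{1,\alpha}$ Hamiltonians in dimensions $n\geq3$ from \emph{ideal data}, which give the whole evolution operator, up to one phase, on every line. With such data the problem is that of the non-abelian X-ray transform, for which see also~\cite{N1,PSU,PSUZ}. He pointed out that neutrino measurements are not ideal, and left open the recovery of the electron density from flavour probabilities, possibly at several energies~\cite[Section~3.1]{I}.

In physics this is called the matter profile inversion problem~\cite{W}. It has been studied numerically~\cite{OW}, and there are inversion formulas for solar and supernova neutrinos in a weak matter approximation~\cite{ATV}. As explained in~\cite{ATV}, the known exact inversion for two flavours needs a phase that is not measured, and the probabilities cannot even tell a profile from its mirror image. There is also a geometric difficulty: the rays arriving at one detector do not cross, so all information about depth must come from the energy dependence. See~\cite{S25,IC} for recent sensitivity studies.

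We solve the problem with energy-resolved data for three or more flavours. The third flavour helps in two different ways.

First, the modulus of an entire function on the real line determines its zeros only up to complex conjugation~\cite{Wa}. We show that for an amplitude with three incommensurable frequencies only a set of zeros of density zero can be conjugated. Knowing the potential in an arbitrarily thin layer near the detector removes the remaining freedom. Thus probabilities determine amplitudes.

Second, at large imaginary energies the ratio of two flavour counts forgets the source and becomes a kind of Weyl function of the medium. This function is constant for two flavours. For three flavours it determines the density.

Several tools are borrowed. The solutions of section~\ref{sec:complex} are those of Beals and Coifman~\cite{BC}. That the full complex evolution operator determines a potential up to gauge is classical; see~\cite{M}. Reading off a potential from exponentially small terms of a Weyl function is the idea of the local Borg--Marchenko theorem~\cite{Si,Be}. Partial knowledge of a potential has replaced phase information in scalar scattering~\cite{KS}; see also~\cite{N2}. Our use of incommensurable frequencies is analogous to the use of irreducibility in multidimensional phase retrieval~\cite{BS}. We know of no earlier uniqueness theorem for general media from flavour-to-flavour probabilities.

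\subsection{Outline}
Section~\ref{sec:problem} states the problem and the results, and section~\ref{sec:phys} applies them to neutrinos. Sections~\ref{sec:complex} and~\ref{sec:pseudo} contain preparations. We recover general potentials in section~\ref{sec:phases} and treat unknown sources and stability in section~\ref{sec:sources}. Section~\ref{sec:examples} gives counterexamples.

\section{The inverse problem}\label{sec:problem}

The state space is $\C^N$ with the basis $e_1,\dots,e_N$ of mass states. The known squared masses form the matrix
\[
M=\diag(m_1,\dots,m_N),\qquad m_1<\dots<m_N,
\]
and we write $m_{jl}=m_j-m_l$. A vector is \emph{fully mixed} if none of its components in this basis vanishes.

Parametrize a line segment by the distance $s\in[0,L]$ from the detector. A \emph{potential} is an integrable function $V$ on $[0,L]$ with values in Hermitian matrices. At energy $E$ the Hamiltonian is $kM+V$, where $k=1/(2E)$. The evolution operator $U(s,k)$ from the point $s$ to the detector solves
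\begin{equation}\label{eq:U}
\partial_sU=-iU(kM+V),\qquad U(0,k)=I.
\end{equation}
It is unitary for real $k$. Both $U$ and $U^{-1}$ are entire of exponential type in $k$ and bounded in every horizontal strip.

Throughout, $\K\subset\R$ is an arbitrary bounded infinite set. A tilde marks objects belonging to a second potential $\tilde V$.

\begin{problem}\label{prob:main}
Let $\initial,\final\subset\C^N$ be sets of initial and final states. Recover $V$ from the numbers
\[
|a^*U(L,k)\psi|,\qquad a\in\final,\quad\psi\in\initial,\quad k\in\K.
\]
\end{problem}

On a single line there is an obstruction.

\begin{definition}
Two potentials are \emph{gauge equivalent} if
\begin{equation}\label{eq:gauge}
\tilde V=gVg^{-1}-ig'g^{-1}
\end{equation}
for an absolutely continuous diagonal unitary matrix $g(s)$ such that $g(0)=I$ and $g(L)$ is a multiple of $I$.
\end{definition}

In this case $\tilde U=Ug^{-1}$, so the data agree for any $\initial$ and $\final$.

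\subsection{Results}

The first theorem says that there is no other obstruction.

\begin{theorem}\label{thm:line}
Let $N\geq3$ and $p=\lfloor N/2\rfloor$. Assume that
\begin{enumerate}
\item $m_{21},\dots,m_{N1}$ are linearly independent over $\mathbb Q$,
\item $\final$ is a basis of $\C^N$ consisting of fully mixed vectors,
\item $\initial$ consists of fully mixed vectors, their projections to the first $p$ coordinates span $\C^p$, and so do their projections to the last $p$ coordinates.
\end{enumerate}
Let $V$ and $\tilde V$ be potentials that agree near $s=0$. They give the same data in problem~\ref{prob:main} if and only if they are gauge equivalent.
\end{theorem}

For $N=3$ any single fully mixed initial state satisfies (3). For every $N$ one may take $\initial=\final$. With all lines, only the trace remains undetermined.

\begin{theorem}\label{thm:domain}
Let $N\geq3$ and assume (1)--(3). Let $\Omega\subset\R^n$, $n\geq2$, be a bounded convex domain, and let $V,\tilde V\in L^2(\Omega)$ be Hermitian matrix functions that agree near $\partial\Omega$. They give the same data on almost every chord of $\Omega$ if and only if $V-\tilde V$ is a multiple of $I$ at almost every point.
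\end{theorem}

Next we let the source be unknown. A \emph{source} is a finite Borel measure $\rho$ on $(0,L]$ with values in Hermitian matrices. It describes where particles are produced and in which mixed states. The count in the final state $a$ is
\begin{equation}\label{eq:count}
P_a(k)=a^*\left(\int U(s,k)\der\rho(s)\,U(s,k)^{-1}\right)a.
\end{equation}
Let $X^\circ$ denote the trace free part of $X$. The trace of $V$ does not affect $P_a$, and the trace of $\rho$ only adds a constant. If $\rho^\circ\neq0$, the \emph{range} $T>0$ of the source is the largest point of the support of $\rho^\circ$.

In the next two theorems $N\geq3$, and we assume only that the masses and two final states $a,b$ satisfy
\begin{equation}\label{eq:hyp}
m_{21}<m_{N,N-1},\qquad a_1b_1a_Nb_N(a_1b_2-a_2b_1)\neq0.
\end{equation}
We fix real vector spaces $\mathcal V$ and $\mathcal S$ of trace free Hermitian matrices such that $X\mapsto X_{12}$ is injective on $\mathcal V$ and $X\mapsto X_{N1}$ is injective on $\mathcal S$.

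\begin{theorem}\label{thm:passive}
Assume~\eqref{eq:hyp}. Let $V,\tilde V$ be potentials that agree near $s=0$, with $(V-\tilde V)^\circ$ taking values in $\mathcal V$. Let $\rho,\tilde\rho$ be sources whose trace free parts are nonzero and take values in $\mathcal S$. Let $T,\tilde T$ be their ranges.
\begin{enumerate}
\item[(i)] If $P_a\tilde P_b=\beta P_b\tilde P_a$ on $\K$ for a constant $\beta$, then $\beta=1$ and $V^\circ=\tilde V^\circ$ almost everywhere on $[0,\min(T,\tilde T)]$.
\item[(ii)] If $P_a=\tilde P_a$ and $P_b=\tilde P_b$ on $\K$, then also $\rho^\circ=\tilde\rho^\circ$.
\end{enumerate}
\end{theorem}

By the Dyson series, $P_a$ is the Fourier transform of a finite measure on $[-m_{N1}L,m_{N1}L]$. We denote the total variation of this measure by $\|P_a\|_0$.

\begin{theorem}\label{thm:stab}
Assume~\eqref{eq:hyp} and fix $R,s_0>0$. Let $\rho=\tilde\rho$ be a point mass $\sigma$ at $s=L$ with $\sigma_{N1}\neq0$. There is a constant $C$ such that
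\[
\|V-\tilde V\|_{L^1}\leq C\bigl(\|P_a-\tilde P_a\|_0+\|P_b-\tilde P_b\|_0\bigr)
\]
whenever $|V|,|\tilde V|\leq R$ and $V-\tilde V$ takes values in $\mathcal V$ and is supported in $[s_0,L-s_0]$.
\end{theorem}

\section{Physical discussion}\label{sec:phys}

\subsection{Three flavours}
For neutrinos $N=3$, and the flavour states $\nu_e,\nu_\mu,\nu_\tau$ form an orthonormal basis. For the measured parameters they are fully mixed, and the two mass gaps differ by a factor of about thirty. Ordinary matter gives the potential $V=f\nu_e\nu_e^*$, where $f=\sqrt2G_FN_e$ is proportional to the electron density.\footnote{This is the standard normalization. The coefficient $2\sqrt2EG_FN_e$ displayed in~\cite{I} belongs to the Hamiltonian multiplied by $2E$.} General Hermitian potentials describe non-standard interactions.

If $m_{21}/m_{31}$ is irrational, theorems~\ref{thm:line} and~\ref{thm:domain} apply with $\initial=\{\nu_e\}$ and $\final=\{\nu_e,\nu_\mu,\nu_\tau\}$. Irrationality cannot be checked by experiment, but it is not needed for the electron density.

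\begin{corollary}\label{cor:earth}
Let $N=3$ and $m_{21}\neq m_{32}$, and let the flavour states be fully mixed. Let $\Omega\subset\R^n$ be a bounded domain, and let $V=f\nu_e\nu_e^*$ with $f\in L^1(\Omega)$ real and extended by zero. Place one detector at $x_0\notin\bar\Omega$. Suppose that on each ray from $x_0$ through $\Omega$ neutrinos of a given flavour are produced according to an unknown positive measure of compact support, which reaches beyond $\Omega$. Then $P_{\nu_e}/P_{\nu_\mu}$, as a function of the direction and of $k\in\K$, determines $f$.
\end{corollary}

\begin{proof}
Replacing $(k,M)$ by $(-k,-M)$ and reversing the basis if necessary, we may assume $m_{21}<m_{32}$. Take $a=\nu_e$ and $b=\nu_\mu$. By unitarity $|a_1b_2-a_2b_1|=|(\nu_\tau)_3|\neq0$, so~\eqref{eq:hyp} holds. Let $\mathcal V$ be spanned by $(\nu_e\nu_e^*)^\circ$ and $\mathcal S$ by $(\nu_\alpha\nu_\alpha^*)^\circ$, where $\alpha$ is the given flavour. On almost every ray $f$ is integrable, and it vanishes near $x_0$. Apply theorem~\ref{thm:passive}(i).
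\end{proof}

An unknown flux, depending arbitrarily on energy and direction, cancels in the ratio. The constant $\beta$ in theorem~\ref{thm:passive} allows for an unknown relative efficiency of the two channels.

If the mixing violates CP symmetry, the flavour composition of the source may be unknown too. CP violation means that for $j\neq l$ the three numbers $(\nu_\alpha\nu_\alpha^*)_{jl}$, whose sum is zero, are the sides of a nondegenerate triangle. We can then take $\mathcal V=\mathcal S$ to be the space of all trace free Hermitian matrices that are diagonal in the flavour basis. Two counts at one detector thus determine, apart from their traces, both an arbitrary flavour-diagonal source and, within its range, a flavour-diagonal potential known near the detector.

\subsection{Limitations}
As in~\cite{I}, we neglect absorption and loss of coherence. Uniqueness from a bounded set $\K$ rests on analytic continuation, and we claim no stability for that step. Theorem~\ref{thm:stab} uses all real $k$, the negative values corresponding to antineutrinos. We do not settle the problem with all lines and a single energy.

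\section{Complex energies}\label{sec:complex}

Let $V_{\mathrm d}$ be the diagonal part of $V$ and put
\[
\Theta(s)=\exp\left(i\int_0^sV_{\mathrm d}(t)\der t\right),\qquad Q=\Theta^{-1}(V-V_{\mathrm d})\Theta.
\]
The matrix $\Theta=\diag(\Theta_1,\dots,\Theta_N)$ is unitary, and $Q$ has zero diagonal.

\begin{lemma}\label{lma:strip}
As $|k|\to\infty$ in a horizontal strip, uniformly in $s$,
\[
U(s,k)=e^{-ikMs}\Theta(s)^{-1}+o(1).
\]
\end{lemma}

\begin{proof}
Put $\Phi(s)=\int_0^se^{-ikMt}Q(t)e^{ikMt}\der t$. By the Riemann--Lebesgue lemma $\Phi\to0$ uniformly, and $\Phi'$ is bounded in $L^1$. The matrix $X=U\Theta e^{ikMs}$ solves $X'=-iX\Phi'$ with $X(0)=I$. Hence $X$ is bounded and $X'$ is bounded in $L^1$. Integration by parts gives
\[
X(s)-I=-iX(s)\Phi(s)+i\int_0^sX'\Phi\der t\to0.\qedhere
\]
\end{proof}

Away from the real axis we work in a convolution algebra. For $\kappa\geq0$ let $\A_\kappa$ consist of the functions
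\[
F(k)=\int_\R e^{ik\tau}\der\mu(\tau),\qquad\Im k\geq\kappa,
\]
where $\mu$ is a complex Radon measure with support bounded from below and
\[
\|F\|_\kappa=\int_\R e^{-\kappa\tau}\der|\mu|(\tau)<\infty.
\]
The function $F$ determines $\mu$, the norm is submultiplicative, and $|F(k)|\leq\|F\|_{\Im k}$.

Let $\ord F$ be the least point of the support of $\mu$, with $\ord0=\infty$. The functions with $\ord F\geq0$ form a Banach algebra $\A_\kappa^+$. Clearly
\begin{equation}\label{eq:decay}
\ord F\geq\alpha\quad\Longrightarrow\quad\|F\|_\kappa=O(e^{-\alpha\kappa})\text{ as }\kappa\to\infty.
\end{equation}
Titchmarsh's convolution theorem~\cite[Theorem~4.3.3]{H}, applied to truncations of the measures, gives
\begin{equation}\label{eq:titch}
\ord(FG)=\ord F+\ord G.
\end{equation}

If $\mu$ is a finite measure on $[0,L]$ and $F\colon[0,L]\to\A_\kappa^+$ is Bochner integrable, we define $\int e^{ik\lambda s}F(s)\der\mu(s)$ for real $\lambda$ by approximating $F$ with simple functions. Then
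\begin{equation}\label{eq:int}
\left\|\int e^{ik\lambda s}F(s)\der\mu(s)\right\|_\kappa\leq\int e^{-\kappa\lambda s}\|F(s)\|_\kappa\der|\mu|(s),
\end{equation}
\emph{with equality if $F\equiv1$ and $\lambda\neq0$.}

Let $\delta=\min_jm_{j+1,j}$. Given two potentials, put
\[
\eta=\eta(\kappa)=\sup_s\int_0^Le^{-\kappa\delta|s-t|}\bigl(|V(t)|+|\tilde V(t)|\bigr)\der t.
\]
Then $\eta\to0$ as $\kappa\to\infty$, uniformly over potentials bounded by a fixed $R$. For elements of $\A_\kappa$ and matrices of them, $O(\cdot)$ refers to the norm $\|\cdot\|_\kappa$. In the next lemma the constants depend on the potentials only through a bound for their $L^1$ norms.

\begin{lemma}\label{lma:Y}
For $\kappa$ so large that $\eta$ is sufficiently small, there is an invertible matrix $Y(s)$ over $\A_\kappa^+$, continuous in $s\in[0,L]$ and independent of $\kappa$, such that
\begin{equation}\label{eq:fact}
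U(s,k)=Y_0\,e^{-ikMs}\,Y(s)^{-1},\qquad Y_0=Y(0).
\end{equation}
The matrix $Y_0$ is upper triangular with ones on the diagonal, and $Y(L)$ is lower triangular. Uniformly in $s$,
\begin{equation}\label{eq:Yest}
Y^{\pm1}=\Theta^{\pm1}+O(\eta),\qquad Y^{\pm1}-\tilde Y^{\pm1}=O(\|V-\tilde V\|_{L^1}).
\end{equation}
\end{lemma}

\begin{proof}
For a continuous matrix function $X$ over $\A_\kappa^+$ define
\[
(\mathcal TX)_{jl}(s)=
\begin{cases}
\displaystyle i\int_0^se^{ikm_{jl}(s-t)}(QX)_{jl}(t)\der t,&j\geq l,\\[2ex]
\displaystyle-i\int_s^Le^{ikm_{jl}(s-t)}(QX)_{jl}(t)\der t,&j<l.
\end{cases}
\]
In both cases $m_{jl}(s-t)\geq0$, so the result lies in $\A_\kappa^+$. It is continuous in $s$, as one sees by approximating $QX$ with simple functions and using the continuity of translations in $L^1(\R)$.

Let $\|X\|$ be the supremum norm. By~\eqref{eq:int} the off-diagonal part of $\mathcal TX$ is $O(\eta\|X\|)$ and the diagonal part is $O(\|X\|)$. If $X$ is diagonal, then $\mathcal TX$ has zero diagonal, because $Q$ does. Hence $\mathcal T=O(1)$, $\mathcal T^2=O(\eta)$ and $\mathcal TI=O(\eta)$. So $1-\mathcal T$ has a uniformly bounded inverse, and
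\[
X=\sum_{r\geq0}\mathcal T^rI=I+O(\eta)
\]
solves $X=I+\mathcal TX$. The terms of the series do not depend on $\kappa$.

Put $Y=\Theta X$. The limits of integration give the triangular forms. For fixed $k$ we have $X'=ik[M,X]+iQX$, that is,
\begin{equation}\label{eq:Yode}
Y'=ik[M,Y]+iVY.
\end{equation}
Therefore the right-hand side of~\eqref{eq:fact} solves~\eqref{eq:U}.

The first estimate in~\eqref{eq:Yest} is clear. Finally, $\|\Theta-\tilde\Theta\|_\infty$, $\|Q-\tilde Q\|_{L^1}$ and hence $\|\mathcal T-\tilde{\mathcal T}\|$ are $O(\|V-\tilde V\|_{L^1})$. The resolvent identity gives the second estimate.
\end{proof}

Replacing $(k,M)$ by $(-k,-M)$ and reversing the order of the basis gives the corresponding statements in a lower half-plane. The hypotheses of theorem~\ref{thm:line} are invariant under this symmetry.

\section{Pseudolinearization}\label{sec:pseudo}

From now on $Z=V-\tilde V$. The following identity plays the role of the pseudolinearization in~\cite{I}.

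\begin{lemma}\label{lma:B}
We have $\tilde Y_0^{-1}Y_0=I+B$, where $B$ is strictly upper triangular and
\begin{equation}\label{eq:B}
B_{jl}=-i\int_0^Le^{ikm_{lj}s}\bigl(\tilde Y^{-1}ZY\bigr)_{jl}(s)\der s,\qquad j<l.
\end{equation}
In particular, if $Z=0$ on $[0,s_0]$, then $Y_0-\tilde Y_0=O(e^{-\kappa\delta s_0})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Yode} the matrix $X=\tilde Y^{-1}Y$ satisfies $X'=ik[M,X]+i\tilde Y^{-1}ZY$. It is upper triangular with unit diagonal at $s=0$ and lower triangular at $s=L$. Integrate the derivative of $e^{ikm_{lj}s}X_{jl}$ over $[0,L]$. The last claim follows from $Y_0-\tilde Y_0=\tilde Y_0B$.
\end{proof}

\section{From probabilities to potentials}\label{sec:phases}

In this section the hypotheses of theorem~\ref{thm:line} hold, $Z=0$ on $[0,s_0]$ with $0<s_0\leq L$, and the two potentials give the same data.

\subsection{Recovering the phases}

Fix $\psi\in\initial$. For $a\in\final$ put
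\[
F_a(k)=a^*U(L,k)\psi,\qquad q_a=\tilde F_a/F_a.
\]
By~\eqref{eq:fact}, for large $\Im k$,
\begin{equation}\label{eq:lead}
e^{ikm_NL}F_a(k)=(a^*Y_0e_N)\bigl(e_N^*Y(L)^{-1}\psi\bigr)+O(e^{-\delta L\Im k}).
\end{equation}
The moduli of the two factors tend to $|a_N|\neq0$ and $|\psi_N|\neq0$ as $\Im k\to\infty$, uniformly in $\Re k$. The same holds for $\tilde F_a$, and there is a symmetric statement in the lower half-plane. Thus there is $\kappa_0>0$ such that $q_a$ and $1/q_a$ are bounded for $|\Im k|\geq\kappa_0$, and $|F_a|$ is bounded away from zero on the line $\Im k=\kappa_0$.

\begin{lemma}\label{lma:flips}
The number of zeros and poles of $q_a$ in $|k|\leq r$, with multiplicity, is $o(r)$.
\end{lemma}

\begin{proof}
The entire functions $F_a(k)\overline{F_a(\bar k)}$ and $\tilde F_a(k)\overline{\tilde F_a(\bar k)}$ agree on $\K$ and hence everywhere. So $q_a(k)\overline{q_a(\bar k)}=1$, and the zeros of $q_a$ are the conjugates of its poles. It suffices to count the poles. At a pole $k$,
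\begin{equation}\label{eq:both}
F_a(k)=0\quad\text{and}\quad\tilde F_a(\bar k)=0.
\end{equation}

Put $\omega_j=m_{j1}L$ and $c_j=\bar a_j\overline{\Theta_j(L)}\psi_j\neq0$. Let $\mathbb T$ be the torus of points $t=(t_1,\dots,t_N)$ with $t_1=1$ and $|t_j|=1$. Define
\[
A_t(\zeta)=\sum_{j=1}^Nc_jt_je^{-i\omega_j\zeta},\qquad
A_t^\sharp(\zeta)=\sum_{j=1}^N\overline{\tilde c_jt_j}\,e^{i\omega_j\zeta}.
\]
Let $\mathcal R$ be the rectangle $|\Re\zeta|\leq1$, $|\Im\zeta|\leq\kappa_0$, and consider the continuous function
\[
\varphi(t)=\min_{\zeta\in\mathcal R}\bigl(|A_t(\zeta)|+|A^\sharp_t(\zeta)|\bigr).
\]

We claim that $\{\varphi=0\}$ has measure zero in $\mathbb T$. Fix $t_2,\dots,t_{N-1}$. If $A_t(\zeta)=A^\sharp_t(\zeta)=0$, move the last term of each sum to the other side and multiply:
\[
\Bigl(\sum_{j<N}c_jt_je^{-i\omega_j\zeta}\Bigr)\Bigl(\sum_{j<N}\overline{\tilde c_jt_j}\,e^{i\omega_j\zeta}\Bigr)=c_N\overline{\tilde c_N}.
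\]
This equation does not involve $t_N$. On the left, $e^{i\omega_{N-1}\zeta}$ has the nonzero coefficient $c_1\overline{\tilde c_{N-1}t_{N-1}}$, and $\omega_{N-1}>0$ because $N\geq3$. So the left-hand side is not constant, and there are finitely many solutions $\zeta\in\mathcal R$. Each of them determines at most one $t_N$ through $A_t(\zeta)=0$. The claim follows from Fubini's theorem.

Let $\Sigma$ be the set of $x\in\R$ for which $x+\mathcal R$ contains a pole of $q_a$, and put $t(x)=(e^{-i\omega_jx})_j$. By lemma~\ref{lma:strip} and~\eqref{eq:both}, $\varphi(t(x))\to0$ as $|x|\to\infty$ in $\Sigma$. The numbers $\omega_2,\dots,\omega_N$ are rationally independent, so $t(x)$ is equidistributed in $\mathbb T$ by Weyl's theorem. For every $\varepsilon>0$ the upper density of $\Sigma$ is therefore at most the Haar measure of $\{\varphi\leq\varepsilon\}$. Hence $\Sigma$ has density zero.

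The function $F_a$ is bounded in horizontal strips, and $|F_a(x+i\kappa_0)|$ is bounded from below. By Jensen's inequality the number of its zeros in $x+\mathcal R$ is bounded independently of $x$. So is the number of poles of $q_a$ there. Integrating this number over $|x|\leq r+1$ gives $o(r)$, and every pole with $|k|\leq r$ contributes twice its multiplicity to the integral.
\end{proof}

We need two classical facts on entire functions of exponential type~\cite[Chapter~I]{L}. A quotient of two such functions is of exponential type if it is entire. The indicator $h(\theta)=\limsup_{r\to\infty}r^{-1}\log|F(re^{i\theta})|$ of such a function $F\not\equiv0$ satisfies $h(\theta)+h(\theta+\pi)\geq0$.

\begin{proposition}\label{prop:phases}
There is a constant $c$ with $|c|=1$ such that $\tilde U(L,k)\psi=c\,U(L,k)\psi$ for all $k\in\C$.
\end{proposition}

\begin{proof}
Let $a,b\in\final$. The second factor in~\eqref{eq:lead} does not depend on the final state. By lemma~\ref{lma:B} the first factor is the same for both potentials up to an exponentially small error. Using also the lower half-plane, we get
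\begin{equation}\label{eq:small}
q_a/q_b-1=O(e^{-\delta s_0|\Im k|})\quad\text{as }|\Im k|\to\infty.
\end{equation}

Let $k_1,k_2,\dots$ be the poles of $q_a/q_b$, with multiplicity. None is real, since $|q_a/q_b|=1$ on $\R$. By lemma~\ref{lma:flips} their counting function is $o(r)$. Hence $\Pi(k)=\prod_j(1-k^2/k_j^2)$ converges and satisfies $\log|\Pi(k)|\leq o(|k|)$. The function
\[
\Pi\cdot(q_a/q_b-1)=\frac{\Pi\cdot(\tilde F_aF_b-F_a\tilde F_b)}{F_a\tilde F_b}
\]
is entire, and so of exponential type. By~\eqref{eq:small} it decays exponentially in both directions along the imaginary axis. It must vanish identically.

All the $q_a$ are thus equal to one function $q$. Since $\final$ is a basis, $\tilde U(L,k)\psi=q(k)U(L,k)\psi$. In a horizontal strip both vectors have norms bounded from above and away from zero. So $q$ is entire and bounded for $|\Im k|\leq\kappa_0$. It is also bounded outside this strip, and is therefore a constant, of modulus one.
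\end{proof}

\subsection{Recovering the potential}

\begin{proof}[Proof of theorem~\ref{thm:line}]
We have seen that gauge equivalent potentials give the same data. Conversely, suppose the data agree, and put $G(k)=\tilde U(L,k)^{-1}U(L,k)$. By proposition~\ref{prop:phases}, every $\psi\in\initial$ satisfies $G\psi=\lambda_\psi\psi$ with a constant $\lambda_\psi$. Since $G$ is unitary for real $k$, we also have $\psi^*G=\lambda_\psi\psi^*$ for real $k$, and hence for all $k$.

We show that $G$ is bounded. For large $\Im k$,
\begin{equation}\label{eq:G}
G=\tilde Y(L)(I+S)Y(L)^{-1},\qquad S=e^{ikML}Be^{-ikML},
\end{equation}
and $S$ is strictly upper triangular. The two eigenvector equations and~\eqref{eq:Yest} show that
\[
\psi^*\tilde Y(L)S\quad\text{and}\quad SY(L)^{-1}\psi
\]
are bounded for each $\psi\in\initial$.

Choose $p$ states in $\initial$ whose first $p$ coordinates are linearly independent. By~\eqref{eq:Yest}, the first $p$ entries of the rows $\psi^*\tilde Y(L)$ form a $p\times p$ matrix with bounded inverse when $\Im k$ is large. The first $p+1$ columns of $S$ vanish below row $p$, so these columns are bounded. Since $N-p\leq p+1$, only columns among the last $p$ remain. Now choose $p$ states whose last $p$ coordinates are linearly independent. In the same way, the boundedness of the vectors $SY(L)^{-1}\psi$ shows that the last $p$ columns of $S$ are bounded.

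Thus $G$ is bounded in an upper half-plane. By symmetry it is bounded in a lower half-plane, and it is bounded in the strip between them. So $G$ is constant, and lemma~\ref{lma:strip} gives $G=\tilde\Theta(L)\Theta(L)^{-1}$. This diagonal matrix has a fully mixed eigenvector, so $G=\lambda I$. By~\eqref{eq:G} the matrix $I+S=\lambda\tilde Y(L)^{-1}Y(L)$ is lower triangular. Hence $S=0$ and $Y_0=\tilde Y_0$.

Finally let $g(s,k)=\tilde U(s,k)^{-1}U(s,k)$. By~\eqref{eq:fact} this entire function of $k$ equals $\tilde Y(s)Y(s)^{-1}$ in an upper half-plane, so it is bounded there. As before it is independent of $k$, and
\begin{equation}\label{eq:g}
g(s)=\tilde\Theta(s)\Theta(s)^{-1}.
\end{equation}
It is diagonal and unitary, with $g(0)=I$ and $g(L)=\lambda I$. By~\eqref{eq:U} we have $g'=i(\tilde Vg-gV)$, which is~\eqref{eq:gauge}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:domain}]
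Multiples of $I$ do not affect the data. Conversely, suppose the data agree. Theorem~\ref{thm:line} applies on almost every chord. Let $f=Z_{jj}-Z_{ll}$, extended by zero. By~\eqref{eq:g} and since $g(L)$ is scalar, almost all line integrals of $f$ lie in $2\pi\mathbb Z$.

For $v\in S^{n-1}$ and $y\in v^\perp$ put $u_v(y)=\frac1{2\pi}\int f(y+tv)\der t$. The Fourier slice theorem gives
\[
\int_{S^{n-1}}\int_{v^\perp}|\xi|\,|\hat u_v(\xi)|^2\der\xi\der v=c_n\|f\|_{L^2}^2,\qquad c_n>0.
\]
For almost every $v$ the inner integral is finite and $u_v$ is integer valued. Then
\[
\|u_v(\cdot+h)-u_v\|_{L^1}\leq\|u_v(\cdot+h)-u_v\|_{L^2}^2=o(|h|),
\]
by Plancherel's theorem, the bound $|e^{ih\cdot\xi}-1|^2\leq2|h||\xi|$ and dominated convergence. So $\nabla u_v=0$ in the sense of distributions, and $u_v=0$ by compact support. Hence $f=0$.

The diagonal part of $Z$ is therefore scalar. By~\eqref{eq:g} the gauge $g(s)$ is scalar on almost every chord, and~\eqref{eq:gauge} shows that $Z$ is scalar almost everywhere.
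\end{proof}

\section{Unknown sources}\label{sec:sources}

In this section~\eqref{eq:hyp} holds, and we write $d=m_{21}$ and $\Delta=m_{N1}$. Then
\begin{equation}\label{eq:gaps}
m_{jl}\leq\Delta-d\quad\text{for }(j,l)\neq(N,1).
\end{equation}
We replace the potentials by their trace free parts. Thus $Z$ takes values in $\mathcal V$ and vanishes on some interval $[0,s_0]$.

Inserting~\eqref{eq:fact} in~\eqref{eq:count} gives
\begin{equation}\label{eq:expand}
\begin{split}
P_a&=\sum_{j,l}W_{jl}\,(a^*Y_0e_j)(e_l^*Y_0^{-1}a),\\
W_{jl}&=\int e^{-ikm_{jl}s}\bigl(Y(s)^{-1}\der\rho(s)\,Y(s)\bigr)_{jl}.
\end{split}
\end{equation}
The dominant term will be $W_{N1}w_a$, where
\begin{equation}\label{eq:w}
w_a=(a^*Y_0e_N)(e_1^*Y_0^{-1}a)=\bar a_Na_1+O(\eta)
\end{equation}
does not involve the source. The quotient $w_a/w_b$ is the Weyl function mentioned in the introduction. The next lemma shows that it controls the potential.

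\begin{lemma}\label{lma:weyl}
Let $D=w_a\tilde w_b-w_b\tilde w_a$. There is $c>0$ such that for all large $\kappa$
\[
\|D\|_\kappa\geq c\int_0^Le^{-\kappa ds}|Z(s)|\der s.
\]
For fixed $R$ and $s_0$, the constant $c$ and the threshold for $\kappa$ are uniform over potentials bounded by $R$.
\end{lemma}

\begin{proof}
Call the integral $J$. Since $Y_0-\tilde Y_0=\tilde Y_0B$ and $Y_0^{-1}-\tilde Y_0^{-1}=-BY_0^{-1}$,
\[
w_a-\tilde w_a=(a^*\tilde Y_0Be_N)(e_1^*Y_0^{-1}a)-(a^*\tilde Y_0e_N)(e_1^*BY_0^{-1}a).
\]
Only the first row and the last column of $B$ occur. For these entries $B_{jl}$, other than $B_{12}$, we have $m_{lj}\geq d+\varepsilon$, where $\varepsilon=\min(m_{32},m_{N,N-1}-d)>0$. By~\eqref{eq:B} they are $O(e^{-\kappa\varepsilon s_0}J)$.

We also have $B_{12}=O(J)$. As $N\geq3$, this entry is not in the last column, so its coefficient above is $-\bar a_Na_2+O(\eta)$. Writing $D=(w_a-\tilde w_a)\tilde w_b-(w_b-\tilde w_b)\tilde w_a$, we find
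\[
D=\bar a_N\bar b_N(a_1b_2-a_2b_1)B_{12}+O\bigl((\eta+e^{-\kappa\varepsilon s_0})J\bigr).
\]
The coefficient is nonzero by~\eqref{eq:hyp}. Finally,
\[
B_{12}=-i\int_0^Le^{ikds}\,\overline{\tilde\Theta_1}\,\Theta_2Z_{12}\der s+O(\eta J).
\]
By the equality case of~\eqref{eq:int}, the norm of this integral is $\int_0^Le^{-\kappa ds}|Z_{12}|\der s$. This is comparable to $J$, because $X\mapsto X_{12}$ is injective on $\mathcal V$. For large $\kappa$ the errors can be absorbed.
\end{proof}

\begin{lemma}\label{lma:source}
Let $\rho^\circ\neq0$ take values in $\mathcal S$, and let $T$ be the range of $\rho$. Then $P_a=W_{N1}w_a+r_a$, where
\[
\ord P_a=\ord W_{N1}=-\Delta T,\qquad\ord r_a\geq-(\Delta-d)T.
\]
The same holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
The scalar part of $\rho$ only adds constants to the entries $W_{jj}$. So~\eqref{eq:gaps} and~\eqref{eq:expand} give the bound for $r_a$, and $\ord W_{N1}\geq-\Delta T$. Moreover,
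\[
W_{N1}=\int e^{-ik\Delta s}\,\overline{\Theta_N}\,\Theta_1\der\rho_{N1}+O\left(\eta\int e^{\kappa\Delta s}\der|\rho^\circ|\right).
\]
The measures $|\rho_{N1}|$ and $|\rho^\circ|$ are comparable by the choice of $\mathcal S$. The equality case of~\eqref{eq:int} gives
\[
\|W_{N1}\|_\kappa\geq c\int e^{\kappa\Delta s}\der|\rho^\circ|(s)
\]
for all large $\kappa$. Since $T$ lies in the support of $\rho^\circ$, this and~\eqref{eq:decay} rule out $\ord W_{N1}>-\Delta T$. By~\eqref{eq:w} the function $w_a$ is invertible in $\A_\kappa^+$, so $\ord P_a=-\Delta T$ as well.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of theorem~\ref{thm:passive}]
(i) The counts are entire, so $P_a\tilde P_b=\beta P_b\tilde P_a$ for all $k$. Insert the decompositions of lemma~\ref{lma:source} and move all terms containing a remainder to one side. This gives
\[
\ord\bigl(W_{N1}\tilde W_{N1}(w_a\tilde w_b-\beta w_b\tilde w_a)\bigr)\geq-\Delta(T+\tilde T)+dT_0,
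\]
where $T_0=\min(T,\tilde T)>0$. By~\eqref{eq:titch} and~\eqref{eq:decay},
\[
\|w_a\tilde w_b-\beta w_b\tilde w_a\|_\kappa=O(e^{-\kappa dT_0}).
\]
Letting $\kappa\to\infty$ and using~\eqref{eq:w}, we get $(1-\beta)\bar a_Na_1\bar b_Nb_1=0$, so $\beta=1$. Lemma~\ref{lma:weyl} now shows that
\[
\int_0^Le^{\kappa d(T_0-s)}|Z(s)|\der s
\]
stays bounded as $\kappa\to\infty$. Hence $Z=0$ almost everywhere on $[0,T_0]$.

(ii) Since $\ord P_a=-\Delta T$, we have $T=\tilde T$. By (i) the potentials agree on $[0,T]$, which contains the supports of $\rho^\circ$ and $\tilde\rho^\circ$. So $P_a-\tilde P_a=0$ is the count produced by the potential $V$ and the source $\rho-\tilde\rho$. If this source had a nonzero trace free part, its count would be nonzero by lemma~\ref{lma:source}.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of theorem~\ref{thm:stab}]
All constants below are uniform over the admissible potentials and over large $\kappa$. For the point source,
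\[
W_{jl}=e^{-ikm_{jl}L}\gamma_{jl},\qquad\gamma=Y(L)^{-1}\sigma Y(L).
\]
By~\eqref{eq:Yest} the entry $\gamma_{N1}$ has a uniformly bounded inverse in $\A_\kappa^+$. Put $u_a=P_a/W_{N1}$ and $v_a=u_a-w_a$, and likewise for $b$. Then
\[
v_a=\sum_{(j,l)\neq(N,1)}e^{ik(\Delta-m_{jl})L}\,\frac{\gamma_{jl}}{\gamma_{N1}}\,(a^*Y_0e_j)(e_l^*Y_0^{-1}a).
\]
By~\eqref{eq:Yest} and~\eqref{eq:gaps},
\[
v_a=O(e^{-\kappa dL}),\quad v_a-\tilde v_a=O(e^{-\kappa dL}\|Z\|_{L^1}),\quad w_a-\tilde w_a=O(\|Z\|_{L^1}).
\]
Consequently
\[
u_a\tilde u_b-u_b\tilde u_a=(u_a-\tilde u_a)\tilde u_b-(u_b-\tilde u_b)\tilde u_a=D+O(e^{-\kappa dL}\|Z\|_{L^1}).
\]
On the other hand $\tilde P_a\tilde u_b=\tilde P_b\tilde u_a$, so
\[
u_a\tilde u_b-u_b\tilde u_a=W_{N1}^{-1}\bigl((P_a-\tilde P_a)\tilde u_b-(P_b-\tilde P_b)\tilde u_a\bigr).
\]
Here $\|W_{N1}^{-1}\|_\kappa\leq Ce^{-\kappa\Delta L}$ and $\|P_a-\tilde P_a\|_\kappa\leq e^{\kappa\Delta L}\|P_a-\tilde P_a\|_0$, and similarly for $b$. Since $Z$ vanishes beyond $L-s_0$, lemma~\ref{lma:weyl} yields
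\[
ce^{-\kappa d(L-s_0)}\|Z\|_{L^1}\leq C\bigl(\|P_a-\tilde P_a\|_0+\|P_b-\tilde P_b\|_0\bigr)+Ce^{-\kappa dL}\|Z\|_{L^1}.
\]
Fix $\kappa$ so large that the last term can be absorbed.
\end{proof}

\section{Counterexamples}\label{sec:examples}

Neither the third flavour nor the conditions on the mass gaps can be omitted from the results on one line. The case $N=2$ of the next proposition is the known mirror symmetry; see~\cite[Section~3]{ATV}.

\begin{proposition}
Let $N\geq2$ and $M=\diag(0,1,\dots,N-1)$. There are a fully mixed orthonormal basis and two potentials $V,\tilde V\in C_c^\infty((0,L))$, diagonal in that basis, which are not gauge equivalent but give the same $N^2$ transition probabilities for every real $k$.
\end{proposition}

\begin{proof}
First let $N=2$. Rotate $e_1,e_2$ by a small angle $\theta>0$ to get a real basis $\nu_1,\nu_2$. Take $f\geq0$ in $C_c^\infty((0,L))$, not symmetric about $L/2$, and put $V=f\nu_1\nu_1^*$ and $\tilde V(s)=V(L-s)$. The Hamiltonians are real symmetric, so $\tilde U(L,k)=U(L,k)^{\mathsf T}$. The two off-diagonal entries of a unitary $2\times2$ matrix have equal moduli. Hence $\tilde U(L,k)$ and $U(L,k)$ are conjugate by a unitary matrix that is diagonal in the basis $\nu_1,\nu_2$.

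For general $N$ pass to the $(N-1)$th symmetric power of $\C^2$, with the basis of normalized monomials in $\nu_1,\nu_2$. The mass matrix becomes $M$. The potentials and the conjugating matrix are diagonal in the new basis, so the probabilities agree. The $l$th component of the $j$th basis vector vanishes to order exactly $|j-l|$ at $\theta=0$, so the basis is fully mixed. Finally, the gauge invariant $|V_{12}|$ is a positive multiple of $f$ and differs from $|\tilde V_{12}|$.
\end{proof}

Three further restrictions are needed.

The electron survival probability alone does not determine the density on a line. We may choose the phases of the mass states so that $\nu_e$ is real. Reflecting $f$ then transposes $U(L,k)$ and preserves $\nu_e^*U(L,k)\nu_e$.

Finitely many energies do not suffice on a line. By invariance of domain, finitely many continuous real functionals cannot be injective on an infinite dimensional space of densities.

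Finally, $L^2$ cannot be replaced by $L^r$ with $r<2$ in theorem~\ref{thm:domain}. Let $\Omega$ contain the closed unit ball, and let $V=2(1-|x|^2)^{-1/2}e_1e_1^*$ in that ball and $V=0$ outside. This potential lies in $L^r$ for all $r<2$ and commutes with $M$. Its integral over any line meeting the open ball is $2\pi e_1e_1^*$, so it gives the same data as the vacuum.

\begin{thebibliography}{99}

\bibitem{ATV} E.~Kh. Akhmedov, M.~A. T\'ortola and J.~W.~F. Valle, \emph{Geotomography with solar and supernova neutrinos}, JHEP 06 (2005), 053; arXiv:hep-ph/0502154.

\bibitem{BC} R.~Beals and R.~R. Coifman, \emph{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. 37 (1984).

\bibitem{Be} C.~Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. 218 (2001).

\bibitem{BS} Yu.~M. Bruck and L.~G. Sodin, \emph{On the ambiguity of the image reconstruction problem}, Opt. Commun. 30 (1979).

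\bibitem{H} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{IC} IceCube Collaboration, \emph{Estimating the sensitivity of the IceCube Upgrade to probe the interior of the Earth using atmospheric neutrino oscillations}, arXiv:2608.06543.

\bibitem{I} J.~Ilmavirta, \emph{Coherent quantum tomography}, SIAM J. Math. Anal. 48 (2016).

\bibitem{KS} M.~V. Klibanov and P.~E. Sacks, \emph{Phaseless inverse scattering and the phase problem in optics}, J. Math. Phys. 33 (1992).

\bibitem{L} B.~Ya. Levin, \emph{Distribution of zeros of entire functions}, revised ed., Amer. Math. Soc., 1980.

\bibitem{M} M.~M. Malamud, \emph{Uniqueness questions in inverse problems for systems of differential equations on a finite interval}, Trans. Moscow Math. Soc. 60 (1999).

\bibitem{N1} R.~G. Novikov, \emph{On determination of a gauge field on $\R^d$ from its non-abelian Radon transform along oriented straight lines}, J. Inst. Math. Jussieu 1 (2002).

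\bibitem{N2} R.~G. Novikov, \emph{Phaseless inverse scattering in the one-dimensional case}, arXiv:1503.02159.

\bibitem{OW} T.~Ohlsson and W.~Winter, \emph{Reconstruction of the Earth's matter density profile using a single neutrino baseline}, Phys. Lett. B 512 (2001); arXiv:hep-ph/0105293.

\bibitem{PSU} G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{The attenuated ray transform for connections and Higgs fields}, Geom. Funct. Anal. 22 (2012).

\bibitem{PSUZ} G.~P. Paternain, M.~Salo, G.~Uhlmann and H.~Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. 141 (2019).

\bibitem{S25} \emph{Sensitivity of neutrino oscillations to the Earth's interior properties}, preprint, arXiv:2512.05840.

\bibitem{Si} B.~Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999).

\bibitem{Wa} A.~Walther, \emph{The question of phase retrieval in optics}, Optica Acta 10 (1963).

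\bibitem{W} W.~Winter, \emph{Neutrino tomography: learning about the Earth's interior using the propagation of neutrinos}, arXiv:physics/0602049.

\end{thebibliography}

\end{document}
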